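# A short real-variable proof of the Bao–Pau multiplier theorem for $Q_s^p(\mathbb T)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Pau determined the pointwise multipliers from $Q_s^p(\mathbb T)$ to $Q_r^q(\mathbb T)$ for all $1<p,q<\infty$ and $0<s,r<1$. We give a short, self-contained proof of their full theorem that uses no complex analysis. Averaging over rotations shows that a nonzero multiplier forces the first space to embed in the second. The rest follows from one elementary dyadic lemma and a logarithmic test function.

## 1. Introduction

Identify the circle $\mathbb T$ with $\mathbb R/\mathbb Z$, and complex functions on it with $1$-periodic functions. For $1<p<\infty$, $0<s<1$ and a bounded interval $I\subset\mathbb R$, put
$$
[f]_{p,s,I}=\left(\frac1{|I|^s}\int_I\int_I\frac{|f(x)-f(y)|^p}{|x-y|^{2-s}}\,dx\,dy\right)^{1/p},
\qquad [f]_{p,s}=\sup_{|I|\le1}\,[f]_{p,s,I}.
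$$
The space $Q_s^p(\mathbb T)$ consists of the $f\in L^p(\mathbb T)$ with $[f]_{p,s}<\infty$. Throughout, $1<p,q<\infty$, $0<s,r<1$, and
$$
X=Q_s^p(\mathbb T),\qquad Y=Q_r^q(\mathbb T),\qquad L(I)=\log\frac2{|I|}.
$$
Let $M(X,Y)$ be the set of $f$ such that $fg\in Y$ for every $g\in X$.

**Theorem (Bao and Pau [2, Theorem 1.1]).** *Consider the condition*
$$
\Big(p\le q\ \text{ and }\ s\le r\Big)\qquad\text{or}\qquad\Big(p>q\ \text{ and }\ \frac{1-s}p>\frac{1-r}q\Big).\tag{E}
$$
*If (E) holds, then $f\in M(X,Y)$ if and only if*
$$
N(f):=\|f\|_{L^\infty}+\sup_{|I|\le1}L(I)\,[f]_{q,r,I}<\infty.
$$
*If (E) fails, then $M(X,Y)=\{0\}$.*

Since (E) forces $s\le r$, this is exactly parts (1)–(3) of their theorem, with $p_1=p$ and $p_2=q$.

### Previous work

Stegenga [13] and Janson [6] described the multipliers of $BMO$. Xiao [14] conjectured the case $p=q=2$, $s=r$ of the theorem. Its analogue for analytic functions was proved by Xiao [15] and by Pau and Peláez [10], and extended by Pau and Zhao [11]. Later work of Girela and Merchán [5] and of Cao, Jiang and Li [3] treats multipliers of related spaces of analytic functions.

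The only proof of the full theorem that I know is the original one [2]. It has four main components.

- The problem is transferred to the disc by Poisson extension, using a trace theorem, a Stegenga-type estimate and Carleson measures.
- Sufficiency uses harmonic conjugation, together with a logarithmic Carleson embedding and an integral estimate from [11].
- The inclusions between the spaces come from inclusion theorems for analytic Besov spaces, a criterion for lacunary series, and the description of inner functions in [12].
- The conclusion $M(X,Y)=\{0\}$ takes two separate arguments. One uses random lacunary series and Khinchine's inequality. The other uses Blaschke products with tangential zeros and the boundary limit theorem of Nagel, Rudin and Shapiro [9].

### What is new

The contribution of this paper is a proof that needs none of those results.

1. Both vanishing arguments are replaced by one application of Minkowski's inequality (Proposition 1).
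2. The embedding criterion is read off from Haar coefficients, and the counterexamples are step functions (Proposition 3).
3. Sufficiency reduces to Hölder's inequality and an interchange of two sums (Proposition 4).

Beyond basic integration theory and the inequalities of Hölder, Jensen and Minkowski, we use only Lebesgue's differentiation theorem and the closed graph theorem. The John–Nirenberg inequality is not needed.

Several ideas have precedents. Lemma 2 is known in substance. Dyadic oscillation descriptions of $Q$ spaces are due to Janson [7] and to Essén, Janson, Peng and Xiao [4], and Haar descriptions of Besov spaces are classical (see the history in [16]). We prove the lemma in full. Summation along a dyadic tree is familiar from Arcozzi, Rochberg and Sawyer [1], and logarithmic test functions from [6, 13]. Proposition 1 has a known counterpart for rearrangement-invariant spaces [8, Proposition 1], a class that does not include $Q_s^p(\mathbb T)$.

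## 2. Preliminaries

Constants in $\lesssim$ and $\asymp$ depend only on $p,q,s,r$. Intervals are half-open.

**Normalization.** In [2], distance is chordal and the circle has length $2\pi$. This changes neither the spaces nor the condition $N(f)<\infty$. On arcs of normalized length at most $1/10$, the two distances are comparable, and so are the two logarithms. Longer arcs impose no further condition in either convention. Indeed, every pair of points at circular distance less than $1/20$ lies in one of finitely many fixed short arcs, and the kernel is bounded on all other pairs.

**Means and norms.** Write $f_I$ for the mean of $f$ on $I$, and put
$$
\omega_p(f,I)=\Big(\frac1{|I|}\int_I|f-f_I|^p\Big)^{1/p}.
$$
For integrable $f$, Jensen's inequality gives
$$
\omega_p(f,I)^p\le\frac1{|I|^2}\int_I\int_I|f(x)-f(y)|^p\,dx\,dy\le[f]_{p,s,I}^p.\tag{1}
$$
Thus a function $f\in L^1(\mathbb T)$ with $[f]_{p,s}<\infty$ is automatically in $L^p(\mathbb T)$. We use the translation-invariant norms
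$$
\|f\|_X=\|f\|_{L^1}+[f]_{p,s},\qquad \|f\|_Y=\|f\|_{L^1}+[f]_{q,r}.
$$
A Cauchy sequence converges in $L^1$, hence almost everywhere along a subsequence, and then in norm by Fatou's lemma. So $X$ and $Y$ are Banach spaces.

If $f\in M(X,Y)$, then $f=f\cdot1\in L^1$. The operator $M_f\colon X\to Y$, $g\mapsto fg$, has closed graph, again by passing to almost everywhere convergent subsequences. It is therefore bounded.

We also need the estimate
$$
|f_I|\lesssim L(I)\,\|f\|_Y\qquad(|I|\le1).\tag{2}
$$
To prove it, choose $I=I_0\subset\dots\subset I_m$ with $|I_m|=1$, $|I_{k+1}|\le2|I_k|$ and $m\lesssim L(I)$. Then $|f_{I_m}|\le\|f\|_{L^1}$, and by (1),
$$|f_{I_k}-f_{I_{k+1}}|\le2\,\omega_q(f,I_{k+1})\le2[f]_{q,r}.$$
Summing over $k$ gives (2).

## 3. A nonzero multiplier forces an embedding

**Proposition 1.** *If $f\in M(X,Y)$, then*
$$
\|f\|_{L^1}\,[g]_{q,r}\le4\,\|M_f\|\,\|g\|_X\qquad(g\in X).
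$$
*In particular, if $M(X,Y)\ne\{0\}$, then $X$ embeds continuously in $Y$.*

*Proof.* Let $\tau_tf(x)=f(x+t)$. By translation invariance,
$$\|(\tau_tf)g\|_Y=\|f\,\tau_{-t}g\|_Y\le\|M_f\|\,\|g\|_X.$$
Suppose first that $g\ge0$. Then
$$
\|f\|_{L^1}\,g(x)=\int_0^1|(\tau_tf)(x)\,g(x)|\,dt.
$$
Taking absolute values does not increase $[\,\cdot\,]_{q,r,I}$, because $\big||a|-|b|\big|\le|a-b|$. So for $|I|\le1$, Minkowski's integral inequality gives
$$
\|f\|_{L^1}\,[g]_{q,r,I}\le\int_0^1[(\tau_tf)g]_{q,r,I}\,dt\le\|M_f\|\,\|g\|_X.
$$
For general $g$, apply this to the positive and negative parts of $\operatorname{Re}g$ and $\operatorname{Im}g$. Each has $X$-norm at most $\|g\|_X$. ∎

## 4. The dyadic lemma

Let $\mathcal D(I)$ consist of $I$ and all intervals obtained from it by repeated bisection. Its $k$-th generation consists of $2^k$ intervals of length $2^{-k}|I|$.

Let $h_J$ equal $1$ on the left half of $J$, $-1$ on the right half, and $0$ on the rest of $\mathbb R$. Put $c_J(f)=|J|^{-1}\int_Jfh_J$. Since $h_J$ has mean zero,
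$$
|c_J(f)|\le\omega_p(f,J).\tag{3}
$$
The means of $f$ on the two halves of $J$ are $f_J\pm c_J(f)$. Telescoping and Lebesgue's differentiation theorem therefore give, for $f\in L^1(I)$,
$$
f=f_I+\sum_{J\in\mathcal D(I)}c_J(f)\,h_J\quad\text{a.e. on }I,\tag{4}
$$
where the series is summed by generations.

We will twice use Hölder's inequality in the form
$$
\Big(\sum_ka_k\Big)^p\le\Big(\sum_kw_k^{-1/(p-1)}\Big)^{p-1}\sum_kw_ka_k^p\qquad(a_k\ge0,\ w_k>0).\tag{5}
$$

**Lemma 2.** *For every bounded interval $I$ and every $f\in L^1(I)$,*
$$
|I|^s\,[f]_{p,s,I}^p\ \asymp\sum_{J\in\mathcal D(I)}|J|^s\,\omega_p(f,J)^p\ \asymp\sum_{J\in\mathcal D(I)}|J|^s\,|c_J(f)|^p,
$$
*where infinite values are allowed.*

*Proof.* By (3), the third quantity is at most the second.

The intervals $J\in\mathcal D(I)$ containing two distinct points $x,y$ belong to distinct generations and have length at least $|x-y|$. Hence $\sum_{J\ni x,y}|J|^{s-2}\lesssim|x-y|^{s-2}$. With the first inequality in (1), this bounds the second quantity by a constant times the first.

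It remains to bound the first quantity by the third. Put $\varepsilon=\frac12\min(s,1-s)$ and $w(t)=\max(t^\varepsilon,t^{-\varepsilon})$. Expand $f(x)-f(y)$ by (4). Each generation contributes at most two nonzero terms, and $\sum_{k\in\mathbb Z}w(2^kt)^{-1/(p-1)}\lesssim1$ uniformly in $t>0$. So (5) gives, for almost all $x,y\in I$,
$$
|f(x)-f(y)|^p\lesssim\sum_{J\in\mathcal D(I)}|c_J(f)|^p\,|h_J(x)-h_J(y)|^p\,w\Big(\frac{|x-y|}{|J|}\Big).\tag{6}
$$
Since $h_J$ is bounded by $1$, has three jumps and vanishes off $J$,
$$
\int_{\mathbb R}|h_J(x+t)-h_J(x)|^p\,dx\lesssim\min(t,|J|)\qquad(t>0).
$$
Now integrate (6) against $|x-y|^{s-2}\,dx\,dy$. The coefficient of $|c_J(f)|^p$ is at most a constant times
$$
\int_0^\infty\min(t,|J|)\,w\Big(\frac t{|J|}\Big)\,t^{s-2}\,dt=\Big(\frac1{s-\varepsilon}+\frac1{1-s-\varepsilon}\Big)|J|^s.
$$
This proves the lemma. ∎

## 5. The embedding criterion

**Proposition 3.** *$X$ embeds continuously in $Y$ if and only if (E) holds.*

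*Proof.* Assume (E), and let $\|g\|_X\le1$ and $|I|\le1$. For $J\in\mathcal D(I)$, write $c_J=c_J(g)$ and $\lambda_J=|J|/|I|$. By Lemma 2, we have $\sum_J\lambda_J^s|c_J|^p\lesssim1$, and it suffices to show $\sum_J\lambda_J^r|c_J|^q\lesssim1$.

If $p\le q$ and $s\le r$, compare the sums term by term: $\lambda_J\le1$, and $|c_J|\le1$ by (1) and (3).

If $p>q$, Hölder's inequality gives
$$
\sum_J\lambda_J^r|c_J|^q\le\Big(\sum_J\lambda_J^s|c_J|^p\Big)^{q/p}\Big(\sum_J\lambda_J^\gamma\Big)^{1-q/p},\qquad\gamma=\frac{rp-sq}{p-q}.
$$
Here (E) says exactly that $\gamma>1$, so $\sum_J\lambda_J^\gamma=\sum_{k\ge0}2^{k(1-\gamma)}<\infty$.

For the converse, let $\mathcal D=\mathcal D([0,1))$. Consider a finite sum $g=\sum_{J\in\mathcal D}a_Jh_J$ on $[0,1)$, extended periodically. By orthogonality, $c_J(g)=a_J$. Lemma 2 gives
$$
\|g\|_Y^q\gtrsim\sum_{J\in\mathcal D}|J|^r|a_J|^q,
\qquad
\|g\|_X^p\lesssim\|g\|_{L^\infty}^p+\sup_{K\in\mathcal D}\frac1{|K|^s}\sum_{J\in\mathcal D(K)}|J|^s|a_J|^p.\tag{7}
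$$
For the second estimate, enclose a given interval $I$, $|I|\le1$, in an interval $I'$ with $|I'|\le4|I|$ whose two halves are integer translates of members of $\mathcal D$. Then $[g]_{p,s,I}\lesssim[g]_{p,s,I'}$. Apply Lemma 2 on $I'$, and use $|c_{I'}(g)|\le\|g\|_{L^\infty}$ for the term $J=I'$.

If (E) fails, one of the following two cases occurs. In each, $n$ is a positive integer.

*Case 1: $s>r$.* Put $m=\lfloor ns\rfloor$. Let $a_J=1$ for the $2^m$ disjoint intervals
$$J=[\,j2^{-m},\ j2^{-m}+2^{-n}),\qquad0\le j<2^m,$$
and let $a_J=0$ otherwise. Then $|g|\le1$. An interval $K\in\mathcal D$ containing any of these intervals has $|K|\ge2^{-n}$ and contains $\max(1,2^m|K|)$ of them. Therefore
$$
\sum_{J\in\mathcal D(K)}|J|^s|a_J|^p\le\max(2^{-ns},|K|)\le|K|^s.
$$
By (7), $\|g\|_X\lesssim1$, whereas $\|g\|_Y^q\gtrsim2^{m-nr}\ge2^{n(s-r)-1}$.

*Case 2: $p>q$ and $\alpha:=(1-s)/p\le(1-r)/q$.* Let $a_J=|J|^\alpha$ in generations $0,\dots,n-1$, and let $a_J=0$ otherwise. Then $|g|\le\sum_{k\ge0}2^{-k\alpha}\lesssim1$. In these $n$ generations,
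$$
|J|^s|a_J|^p=|J|\le|J|^r|a_J|^q.
$$
The lengths in each generation of $\mathcal D(K)$ sum to $|K|\le|K|^s$. So (7) gives $\|g\|_X\lesssim n^{1/p}$ and $\|g\|_Y\gtrsim n^{1/q}$.

In both cases $\|g\|_Y/\|g\|_X\to\infty$ as $n\to\infty$. ∎

## 6. The logarithmic condition

**Proposition 4 (sufficiency).** *If $N(f)<\infty$, then $\|fg\|_Y\lesssim N(f)\,\|g\|_Y$ for all $g\in Y$.*

*Proof.* Assume $N(f)\le1$ and $\|g\|_Y\le1$, so that $\|fg\|_{L^1}\le1$. Fix $I$ with $|I|\le1$. Below, $J$ and $K$ range over $\mathcal D(I)$.

The identity $fg=f(g-g_J)+g_Jf$ gives
$$
\omega_q(fg,J)\le2\,\omega_q(g,J)+|g_J|\,\omega_q(f,J).
$$
By Lemma 2, applied to $fg$ and to $g$, it therefore suffices to prove
$$
\sum_J|J|^r\,|g_J|^q\,\omega_q(f,J)^q\lesssim|I|^r.\tag{8}
$$

Telescoping the means gives $|g_J|\le|g_I|+\sum_{K\supseteq J}|c_K(g)|$. This sum contains at most one $K$ from each generation. In generation $k$ we have $L(K)\ge(k+1)\log2$, and $\sum_k(k+1)^{-q/(q-1)}<\infty$. So (2), together with (5) for the exponent $q$ and weights $L(K)^q$, yields
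$$
|g_J|^q\lesssim L(I)^q+\sum_{K\supseteq J}L(K)^q\,|c_K(g)|^q.\tag{9}
$$
On the other hand, $N(f)\le1$ and Lemma 2 give, for every $K$,
$$
L(K)^q\sum_{J\subseteq K}|J|^r\,\omega_q(f,J)^q\lesssim|K|^r.\tag{10}
$$
Insert (9) into the left side of (8), interchange the sums, and use (10). The result is at most a constant times
$$
|I|^r+\sum_K|K|^r\,|c_K(g)|^q,
$$
which is $\lesssim|I|^r$ by Lemma 2. ∎

**Proposition 5 (necessity).** *If $f\in M(X,Y)$, then $N(f)\lesssim\|M_f\|$.*

*Proof.* Let $d(x)=\operatorname{dist}(x,\mathbb Z)$ and $\ell=\log(1/d)$, a positive integrable function on $\mathbb T$. Since $d$ is $1$-Lipschitz, for $t>0$ we have
$$
|\ell(x+t)-\ell(x)|\le\log\Big(1+\frac t{\min\{d(x),d(x+t)\}}\Big).
$$
Consequently
$$
\int_0^1|\ell(x+t)-\ell(x)|^p\,dx\le4\int_0^\infty\log^p\Big(1+\frac tu\Big)\,du=C_p\,t,
$$
where $C_p<\infty$ because $p>1$. Hence $[\ell]_{p,s,I}^p\lesssim|I|^{-s}\int_0^{|I|}t^{s-1}\,dt\lesssim1$ whenever $|I|\le1$. Thus $\ell\in X$.

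Given $I$ with $|I|\le1$ and midpoint $a$, set $g(x)=\min\{\ell(x-a),L(I)\}$. Truncation does not increase differences, so $\|g\|_X\le\|\ell\|_X$ and $\|fg\|_Y\lesssim\|M_f\|$. On $I$, the function $g$ equals the constant $L(I)$. Therefore
$$
L(I)\,[f]_{q,r,I}=[fg]_{q,r,I}\lesssim\|M_f\|,
$$
and, by (2),
$$
|f_I|=\frac{|(fg)_I|}{L(I)}\lesssim\|M_f\|.
$$
Lebesgue's differentiation theorem now gives $\|f\|_{L^\infty}\lesssim\|M_f\|$. ∎

## 7. Proof of the theorem

If (E) fails, then $X$ does not embed continuously in $Y$, by Proposition 3. Hence $M(X,Y)=\{0\}$ by Proposition 1.

Suppose that (E) holds. If $N(f)<\infty$, Propositions 4 and 3 give
$$\|fg\|_Y\lesssim N(f)\,\|g\|_Y\lesssim N(f)\,\|g\|_X\qquad(g\in X),$$
so $f\in M(X,Y)$. The converse is Proposition 5. This proves the theorem, together with the norm equivalence $\|M_f\|\asymp N(f)$ under (E). ∎

## References

The references are for credit and comparison only. No result from them is used in the proof.

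1. N. Arcozzi, R. Rochberg and E. Sawyer, *Carleson measures for analytic Besov spaces*, Rev. Mat. Iberoam. 18 (2002), 443–510.
2. G. Bao and J. Pau, *Boundary multipliers of a family of Möbius invariant function spaces*, Ann. Acad. Sci. Fenn. Math. 41 (2016), 199–220; arXiv:1504.04338.
3. W. Cao, Z. Jiang and S. Li, *Carleson measures, Volterra integral operators and multipliers for $Q_K$ spaces*, arXiv:2608.20205.
4. M. Essén, S. Janson, L. Peng and J. Xiao, *$Q$ spaces of several real variables*, Indiana Univ. Math. J. 49 (2000), 575–615.
5. D. Girela and N. Merchán, *Multipliers and integration operators between conformally invariant spaces*, arXiv:1904.01919.
6. S. Janson, *On functions with conditions on the mean oscillation*, Ark. Mat. 14 (1976), 189–196.
7. S. Janson, *On the space $Q_p$ and its dyadic counterpart*, in: Complex Analysis and Differential Equations (Uppsala, 1997), Uppsala University, 1999, 194–205.
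8. P. Kolwicz, K. Leśnik and L. Maligranda, *Pointwise multipliers of Calderón–Lozanovskiĭ spaces*, arXiv:1206.1860.
9. A. Nagel, W. Rudin and J. H. Shapiro, *Tangential boundary behavior of functions in Dirichlet-type spaces*, Ann. of Math. 116 (1982), 331–360.
10. J. Pau and J. Á. Peláez, *Multipliers of Möbius invariant $Q_s$ spaces*, Math. Z. 261 (2009), 545–555.
11. J. Pau and R. Zhao, *Carleson measures, Riemann–Stieltjes and multiplication operators on a general family of function spaces*, Integral Equations Operator Theory 78 (2014), 483–514.
12. F. Pérez-González and J. Rättyä, *Inner functions in the Möbius invariant Besov-type spaces*, Proc. Edinb. Math. Soc. 52 (2009), 751–770.
13. D. A. Stegenga, *Bounded Toeplitz operators on $H^1$ and applications of the duality between $H^1$ and the functions of bounded mean oscillation*, Amer. J. Math. 98 (1976), 573–589.
14. J. Xiao, *The $Q_p$ corona theorem*, Pacific J. Math. 194 (2000), 491–509.
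15. J. Xiao, *The $Q_p$ Carleson measure problem*, Adv. Math. 217 (2008), 2075–2088.
16. W. Yuan, W. Sickel and D. Yang, *The Haar system in Besov-type spaces*, arXiv:1808.09583.
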